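\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lg}{\mathcal L}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ein}{\operatorname{Ein}}

\begin{document}

\title[Lower bounds for long Dirichlet polynomials]{Lower bounds for long Dirichlet polynomials and for the variance of divisor sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditional lower bounds for the variance of $d_k(n)$ in short intervals and in arithmetic progressions to a single prime modulus. They hold for all sufficiently large $k$ and over the whole range of the conjectures of Keating, Rodgers, Roditty-Gershon and Rudnick. The bounds have the conjectured order of magnitude for almost all values of the parameter, and lose at most a factor $(\log X)^{O(k/\log k)}$ for the others. Matching upper bounds hold under the appropriate Riemann hypothesis. We also obtain a lower bound of the conjectured order for the mean square of every segment of the Dirichlet series of $\zeta(s)^k$.
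\end{abstract}

\maketitle

\section{Introduction}

\subsection{Segments of the Dirichlet series of $\zeta(s)^k$}
For $k\in\N$ the $2k$-th moment of the Riemann zeta-function is expected~\cite{KS} to satisfy
\begin{equation}\label{moments}
\frac1T\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt\sim g_ka_k(\log T)^{k^2},
\end{equation}
where $a_k$ is an Euler product, $g_k=G(1+k)^2/G(1+2k)$ and $G$ is the Barnes function. Although~\eqref{moments} is open for $k\geq3$, the order of magnitude is understood. The lower bound is known unconditionally (see~\cite{RaS}) and the upper bound follows from the Riemann hypothesis~\cite{Har}.

Bettin and Conrey~\cite{BC}, following~\cite{CGo}, asked how the mass in~\eqref{moments} is distributed among the terms of $\zeta(s)^k=\sum_n d_k(n)n^{-s}$. Let
$$
P_k(t,N):=\sum_{n\leq N}\frac{d_k(n)}{n^{1/2+it}}-\Res_{w=1}\bigg(\frac{\zeta(w)^kN^{w-\frac12-it}}{w-\frac12-it}\bigg).
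$$
Their conjecture, which they deduce from a shifted form of~\eqref{moments}, is that
\begin{equation}\label{bc}
\frac1T\int_0^T|P_k(t,T^\alpha)|^2\,dt\sim a_k(\log T)^{k^2}\int_0^\alpha\gamma_k(x)\,dx,
\end{equation}
where, with $\delta_0$ the Dirac mass at $0$,
$$
\gamma_k(x):=\frac1{k!\,G(1+k)^2}\int_{[0,1]^k}\delta_0(x_1+\cdots+x_k-x)\prod_{i<j}(x_i-x_j)^2\,dx_1\cdots dx_k.
$$
For $\alpha<1$ this follows from the mean value theorem~\cite{MV}, and for $1<\alpha<2$ a smoothed version is accessible under an additive divisor conjecture~\cite{HN}.

The piece-wise polynomial $\gamma_k$ is positive exactly on $(0,k)$. Thus every segment $T^\alpha<n\leq T^\beta$ with $\beta\leq k$ should carry a positive proportion of the moment. The usual lower bound method does not detect this. It correlates $\zeta^k$ with a short Dirichlet polynomial, and a segment with $\alpha>1$ is expected to be orthogonal to all such polynomials. Our first result gives the predicted lower bound for every segment, provided that $k$ is large.

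\begin{theorem}\label{t1}
There is an absolute constant $k_0$ such that, for $k\geq k_0$, $0\leq\alpha<\beta\leq k$ and $T$ sufficiently large,
$$
\frac1T\int_0^T|P_k(t,T^\beta)-P_k(t,T^\alpha)|^2\,dt\gg_{k,\alpha,\beta}(\log T)^{k^2}.
$$
\end{theorem}

\subsection{The variance in short intervals and in arithmetic progressions}
The density $\gamma_k$ itself, rather than its integral, governs the fluctuations of divisor sums. Let
$$
\Delta_k(x):=\sum_{n\leq x}d_k(n)-\Res_{s=1}\Big(\zeta(s)^k\frac{x^s}s\Big)
$$
and
$$
\mathcal V_k(X,H):=\frac1{HX}\int_X^{2X}|\Delta_k(x+H)-\Delta_k(x)|^2\,dx.
$$
On the basis of their theorem over $\mathbb F_q[x]$, Keating, Rodgers, Roditty-Gershon and Rudnick~\cite{KRRR} conjectured that for $0<\alpha<k$ one has
\begin{equation}\label{krrr}
\mathcal V_k(X,X^{1-1/\alpha})\sim a_k\gamma_k(\alpha)(\log X^{1/\alpha})^{k^2-1}.
\end{equation}
The range $\alpha\leq1$ is elementary. Lester~\cite{Les} treated $k-1<\alpha<k$, unconditionally for $k=3$ and under the Lindel\"of hypothesis for $k\geq4$. Conditional upper bounds were given in~\cite{MT}. For $2\leq\alpha\leq k-2$ we know of no earlier lower bound even of the form $\mathcal V_k\gg X^{-\eps}$. We prove the following.

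\begin{theorem}\label{t2}
There are absolute constants $k_0,c,C>0$ with the following property. Let $k\geq k_0$, $\eps>0$ and let $T$ be sufficiently large. For $\eps\leq\alpha\leq k-\eps$ write $X=T^\alpha$.
\begin{enumerate}
\item[(i)] There is a set $\mathcal E\subseteq[ck,k-ck]$, depending on $T$ and consisting of $O_k(1)$ intervals of total length at most $\eps$, such that for $\alpha\notin\mathcal E$
$$
\mathcal V_k(X,X^{1-1/\alpha})\gg_{k,\eps}(\log X)^{k^2-1}.
$$
\item[(ii)] For all $\alpha$, without exception,
$$
\mathcal V_k(X,X^{1-1/\alpha})\gg_{k,\eps}(\log X)^{k^2-1-Ck/\log k}.
$$
\item[(iii)] If the Riemann hypothesis holds and $\alpha\geq1+\eps$, then
$$
\mathcal V_k(X,X^{1-1/\alpha})\ll_{k,\eps}(\log X)^{k^2-1}.
$$
\end{enumerate}
\end{theorem}

Notice that $\mathcal E$ avoids $(0,ck)$. Hence for any given $0<\theta<1$ the lower bound of the conjectured order holds for $H=X^\theta$ and all large $X$, as soon as $k$ exceeds a large multiple of $1/(1-\theta)$. Also, the bound for the number of intervals in (i) does not depend on $\eps$. It follows that for $k\geq k_0$ the variance can be $o((\log X)^{k^2-1})$ for only finitely many $\alpha\in(0,k)$.

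\medskip

We now turn to arithmetic progressions. For a prime $q$, with principal character $\chi_0$, let
$$
\mathcal W_k(X;q):=\frac1X\sum_{a=1}^{q-1}\bigg|\sum_{\substack{n\leq X\\ n\equiv a\ (\mathrm{mod}\ q)}}d_k(n)-\frac1{q-1}\Res_{s=1}\Big(L(s,\chi_0)^k\frac{X^s}s\Big)\bigg|^2.
$$
Here the conjecture~\cite{KRRR,BC} is that $\mathcal W_k(X;q)\sim a_k\gamma_k(\alpha)(\log q)^{k^2-1}$ for $X\asymp q^\alpha$. For an individual modulus, smoothed versions are known when $\alpha>k-\frac12$~\cite{KR} and more generally when $\alpha>k-1$~\cite{Ngu}. With an additional average over all moduli, Rodgers and Soundararajan~\cite{RS} obtained a smoothed asymptotic for $\alpha<1+2/k$, and conditionally for $\alpha<2$. Harper and Soundararajan~\cite{HS} proved an unconditional lower bound of the right order, again on average over the modulus and for $\alpha<2$. Their argument uses the circle method, for which $\alpha=2$ is a natural barrier. For large $k$ we remove both this restriction and the average over $q$.

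\begin{theorem}\label{t3}
Parts \textnormal{(i)} and \textnormal{(ii)} of Theorem~\ref{t2} remain true if $T$ is replaced by any sufficiently large prime $q$ and $\mathcal V_k(X,X^{1-1/\alpha})$ is replaced by
$$
\frac1X\int_X^{2X}\mathcal W_k(x;q)\,dx,\qquad X=q^\alpha.
$$
Under the Generalized Riemann Hypothesis one has $\mathcal W_k(X;q)\ll_k(\log q)^{k^2-1}$ for $q\leq X\leq q^k$.
\end{theorem}

The conditional upper bounds hold for every $k\geq3$. They are quick consequences of the shifted moment estimates of~\cite{NSW,Sza}, along the lines of~\cite[Section~2]{BC}, and the substance of the paper lies in the lower bounds. We do not obtain the constants in~\eqref{bc} and~\eqref{krrr}, and our lower bounds say nothing about small $k$. The constant $k_0$ is effective but large, and we have not computed it.

We end the introduction with a word on the method. We never evaluate an average involving a long Dirichlet polynomial. Instead we find values of $t$ at which the polynomial is provably large. If $f(w)$ is a normalization of $\zeta(\frac12+it+w/\log T)$, then the part of the series with $n\asymp T^\alpha$ is essentially a multiple of $\int f(w)^ke^{\alpha w}\,dw$. In Section~\ref{peaks} we show that $f$ has an isolated peak, whose width is independent of $k$, for sufficiently many $t$. This combines the ideas of Rudnick and Soundararajan~\cite{RuS} with the resonance method~\cite{Sou}, and it needs only the second moment of $\zeta$ times a short polynomial.

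In Section~\ref{powers} we show that the integral is then rarely small. For $\alpha<ck$ this follows from the saddle point method. For general $\alpha$ the model is the following fact: if $f$ is a polynomial of degree $n$ with $f(0)\neq0$, then $f^k$ cannot have $n$ consecutive zero coefficients. We adapt the Wronskian argument familiar from the theorem of Stothers and Mason~\cite{Sto,Mas} to analytic functions. For large $k$ the rapid decay of $f^k$ turns the absence of long gaps into a bound for the order of vanishing in $\alpha$. We refer to~\cite{DK} for a related non-vanishing theorem for powers of Laurent polynomials.

\section{The proofs of the theorems}\label{proofs}
We treat two families of completely multiplicative functions $\omega$ at the same time. In the first, $\omega(n)=n^{-it}$ with $t$ uniformly distributed in $[T/4,T/2]$. In the second, $T=q$ is prime and $\omega$ is uniformly distributed among the non-principal characters modulo $q$. We denote the average over the family by $\E$ and write
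$$
\Lg:=\log T,\qquad L_\omega(s):=\sum_{n\geq1}\frac{\omega(n)}{n^{1/2+s}},
$$
so that the critical line is $\Re s=0$. We shall use three standard facts. First, by~\cite{MV} or by orthogonality,
\begin{equation}\label{mv}
\E\Big|\sum_{n\leq T^{9/10}}a_n\omega(n)\Big|^2=\big(1+O(T^{-1/10})\big)\sum_n|a_n|^2.
\end{equation}
Secondly, the functional equation reads
\begin{equation}\label{fe}
L_\omega(s)=Y_\omega(s)\,T^{-s}\,\overline{L_\omega(-\bar s)}.
\end{equation}
Here $Y_\omega$ is holomorphic for $\Re s<\frac12$, has modulus $1$ on $\Re s=0$, and by Stirling's formula satisfies $Y_\omega(s)\ll(1+|s|)^{|\Re s|}$ for $-10\leq\Re s\leq\frac14$. Thirdly, $L_\omega$ is holomorphic except, in the first family, for a simple pole $s_0$ with $\Re s_0=\frac12$ and $|s_0|\asymp T$. At distance at least $\frac14$ from this pole we have
\begin{equation}\label{triv}
L_\omega(s)\ll T(1+|s|),\qquad\Re s\geq0.
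\end{equation}
All three facts hold uniformly for the twists $\omega_\tau(n):=\omega(n)n^{-i\tau}$, $0\leq\tau\leq1$.

Fix a smooth function $V\geq0$, supported in $[\frac54,\frac32]$ and not identically zero. Its Mellin transform $\tilde V$ decays rapidly in vertical strips, and $|\tilde V(i\tau)|\gg1$ for $|\tau|\leq1$. Let
$$
S_\omega(X):=\sum_{n\geq1}\frac{d_k(n)\omega(n)}{\sqrt n}V\Big(\frac nX\Big).
$$
All our lower bounds come from the next proposition, which is proved in Section~\ref{powers}.

\begin{proposition}\label{main}
There are absolute constants $k_0,c,C>0$ such that the following holds for both families. Let $k\geq k_0$, $\eps>0$, let $T$ be large in terms of $k$ and $\eps$, and let $\Lg^{-2}\leq h\leq1$. Then there is a set $\mathcal E\subseteq[ck,k-ck]$, consisting of $O_k(1)$ intervals of length at most $h$, such that
$$
\E|S_\omega(T^\alpha)|^2\gg_{k,\eps}h^{Ck/\log k}\Lg^{k^2-1},\qquad\alpha\in[\eps,k-\eps]\setminus\mathcal E.
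$$
\end{proposition}

Take $h$ to be a small multiple, depending on $k$, of $1/\Lg$. Then $\mathcal E$ contains no interval of length $1/(5\Lg)$. Applying the proposition with $\eps/2$ we deduce that, for all $T^\eps\leq X\leq T^{k-\eps}$,
\begin{equation}\label{allX}
\max_{X\leq X_1\leq5X/4}\E|S_\omega(X_1)|^2\gg_{k,\eps}\Lg^{k^2-1-Ck/\log k}.
\end{equation}

In the rest of this section the implied constants may depend on $k$ and $\eps$. We set $\Delta_k(x)=0$ for $x\leq0$. In the first family, repeated integration by parts shows that the smooth part of $d\Delta_k$ is negligible against $x^{-it}$, so that for $1\leq X\leq T^k$
\begin{equation}\label{stieltjes}
S_\omega(X)=\int x^{-1/2-it}\,V(x/X)\,d\Delta_k(x)+O(T^{-1}).
\end{equation}

\subsection{Proof of Theorem~\ref{t1}}
Let $P(t):=P_k(t,T^\beta)-P_k(t,T^\alpha)$. This is the integral of $x^{-1/2-it}\,d\Delta_k(x)$ over $(T^\alpha,T^\beta]$. For $T^\alpha\leq X\leq T^\beta/2$, Mellin inversion in~\eqref{stieltjes} gives
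$$
S_\omega(X)=\frac1{2\pi}\int_\R P(t+v)\tilde V(iv)X^{iv}\,dv+O(T^{-1}).
$$
By Plancherel's theorem in the variable $\log X$,
$$
\int_{T^\alpha}^{T^\beta/2}|S_\omega(X)|^2\,\frac{dX}X\ll1+\int_\R|P(t+v)\tilde V(iv)|^2\,dv.
$$
The range $|v|>T/4$ is negligible since $P\ll T^k$. Averaging over $t$ we obtain
$$
\int_{T^\alpha}^{T^\beta/2}\E|S_\omega(X)|^2\,\frac{dX}X\ll1+\frac1T\int_0^T|P(t)|^2\,dt.
$$
By Proposition~\ref{main}, with $\eps$ and $h$ small in terms of $k$ and $\beta-\alpha$, the left hand side is $\gg_{k,\alpha,\beta}\Lg^{k^2}$.

\subsection{Proof of Theorem~\ref{t2}}
Let $H=X^{1-1/\alpha}=X/T$. Parts (i) and (ii) follow from Proposition~\ref{main} and~\eqref{allX} once we show that
\begin{equation}\label{transfer}
\E|S_\omega(X_1)|^2\ll\mathcal V_k(X,H)+T^{-2},\qquad X\leq X_1\leq\tfrac54X.
\end{equation}
Let $g(x):=x^{-1/2-it}V(x/X_1)$, which is supported in $[\frac54X,\frac{15}8X]$, and write $\hat g(\xi)=\int g(x)e^{-i\xi x}dx$. On the support of $g$ we have $t/x\leq2/(5H)$. Hence for $|\xi|\geq1/H$ integration by parts gives $\hat g^{(r)}(\xi)\ll_jX^{r+1/2}(X|\xi|)^{-j}$ for $r\leq2$ and all $j$.

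The Fourier transform of $\mathbf 1_{[0,1]}$ has no zeros in $(-2\pi,2\pi)$. We can therefore fix a Schwartz function $\phi$ such that the Fourier transform of $\phi*\mathbf 1_{[0,1]}$ equals $1$ on $[-1,1]$. With $\phi_H(x):=\phi(x/H)/H$, the bound for $\hat g$ implies
$$
g(x)=\frac1H\big(g*\phi_H*\mathbf 1_{[0,H]}\big)(x)+O\big(T^{-1}(1+|x|)^{-2}\big).
$$
Inserting this in~\eqref{stieltjes} we find $S_\omega(X_1)=\int g(x)M(x)\,dx+O(T^{-1})$, where
$$
M(x):=\frac1H\int_\R\phi(u)\big(\Delta_k(x+uH+H)-\Delta_k(x+uH)\big)\,du.
$$
The range $|u|>T/8$ contributes less than any power of $T^{-1}$, and for the other $u$ we have $x+uH\in[X,2X]$. Plancherel's theorem for the Mellin transform and Minkowski's inequality now give
$$
\E|S_\omega(X_1)|^2\ll\frac1T\int V(x/X_1)^2|M(x)|^2\,dx+T^{-2}\ll\frac{X}{TH}\mathcal V_k(X,H)+T^{-2},
$$
which is~\eqref{transfer}.

For (iii), assume the Riemann hypothesis. The main theorem of~\cite{NSW} implies that for $T\leq T_1\leq2X$ and $|v|\leq T^{1/2}$
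\begin{multline}\label{nsw}
\int_{-T_1}^{T_1}|\zeta(\tfrac12+it)\zeta(\tfrac12+it+iv)|^k\,dt\\
\ll T_1\Lg^{k^2/2}\big(\min(\Lg,|v|^{-1})+\log(2+|v|)\big)^{k^2/2}.
\end{multline}
As in~\cite{SV}, we compare both $\Delta_k(x)$ and $\Delta_k(x+H)$ with $\Delta_k(x+u)$ and average over $H\leq u\leq2H$. This gives
$$
\mathcal V_k(X,H)\ll\frac1{HX}\sup_{0\leq\theta\leq2/T}\int_X^{3X}|\Delta_k(x+\theta x)-\Delta_k(x)|^2\,dx.
$$
By Perron's formula~\cite[Lemma 3.12]{Tit} and the Lindel\"of bound,
$$
\Delta_k(x+\theta x)-\Delta_k(x)=\frac1{2\pi i}\int_{\frac12-iX}^{\frac12+iX}\zeta(s)^k\,\frac{(1+\theta)^s-1}s\,x^s\,ds+O(T^{\eps/2}),
$$
and the fraction is $\ll(T+|s|)^{-1}$. We insert a smooth majorant in the integral over $x$ and expand the square. Since $H\geq T^\eps$, we obtain
$$
\mathcal V_k(X,H)\ll1+T\int_{-X}^X\int_{-X}^X\frac{|\zeta(\frac12+it)\zeta(\frac12+it')|^k\,dt\,dt'}{(T+|t|)(T+|t'|)(1+|t-t'|)^{10}}.
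$$
The range $|t-t'|>T^{1/2}$ contributes $O(1)$. In the remaining range we split $T+|t|$ dyadically and apply~\eqref{nsw}, which gives $O(\Lg^{k^2-1})$.

\subsection{Proof of Theorem~\ref{t3}}
Let
$$
I_\chi(x):=\sum_{n\leq x}d_k(n)\chi(n)-\Res_{s=1}\Big(L(s,\chi)^k\frac{x^s}s\Big),
$$
so that $\mathcal W_k(x;q)=\frac1{(q-1)x}\sum_\chi|I_\chi(x)|^2$ by orthogonality. If $\chi\neq\chi_0$ and $X\leq X_1\leq\frac54X$, then partial summation and the Cauchy--Schwarz inequality give
$$
|S_\chi(X_1)|^2\ll\frac1X\int_X^{2X}|I_\chi(x)|^2\,\frac{dx}x.
$$
We average over $\chi$, and the lower bounds follow from Proposition~\ref{main} and~\eqref{allX}.

Now assume the Generalized Riemann Hypothesis. Perron's formula gives
$$
X^{-1/2}I_\chi(X)\ll1+\int_{-X}^X|L(\tfrac12+iv,\chi)|^k\,\frac{dv}{1+|v|}.
$$
By the Lindel\"of bound $\chi_0$ contributes $O(1)$ to $\mathcal W_k(X;q)$. For the other characters, \cite[Theorem 1]{Sza} shows that if $|v|,|v'|\leq q^k$ then
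$$
\E|L(\tfrac12+iv,\chi)L(\tfrac12+iv',\chi)|^k\ll\Lg^{k^2/2}\big(\min(\Lg,|v-v'|^{-1})+\log\Lg\big)^{k^2/2}.
$$
Hence $\mathcal W_k(X;q)\ll\Lg^{k^2-1}+\Lg^{k^2/2+2}(\log\Lg)^{k^2/2}\ll\Lg^{k^2-1}$ for $k\geq3$.

\section{Peaks of $L$-functions}\label{peaks}
Let $K\geq2$ be an integer and let $w_0\geq2$. Put $\kappa:=K+1$, $N:=3\kappa+200$ and
$$
\Lambda(w):=L_\omega(w/\Lg)\,(1+w/\Lg)^{-N},\qquad W:=\Lambda(w_0),\qquad f(w):=\Lambda(w)/W.
$$
We say that $\omega$ is \emph{peaked} if $W\neq0$ and
\begin{align}
|f(w)|&\leq C_1|w_0/w|^K&&\text{for }w_0/2\leq\Re w\leq2w_0,\label{pk1}\\
|f(w)|&\leq w_0^{K+2}\,|1+w|^{-K}(\Re w)^{-1/2}&&\text{for }0<\Re w\leq\Lg/8.\label{pk2}
\end{align}
It is essential that neither bound involves $k$, and that $C_1$ is independent of $K$.

\begin{proposition}\label{res}
There is an absolute constant $C_1$, and for each $K$ a number $w_*=w_*(K)$, with the following property. Let $k\geq7\kappa$ and $w^*\geq w_*$. Then for $T$ sufficiently large, uniformly in $w_*\leq w_0\leq w^*$, we have
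$$
\E\big(|W|^{2k}\,\mathbf 1_{\omega\textnormal{ peaked}}\big)\gg_{K,k,w^*}\Lg^{k^2}.
$$
The same holds with $\omega_\tau$ in place of $\omega$, uniformly in $0\leq\tau\leq1$.
\end{proposition}

The proof uses only the three facts recalled in Section~\ref{proofs}, so we may take $\tau=0$. Throughout we write $\sigma=\Re w$.

\subsection{An approximate functional equation}
Fix a smooth even function $U:\R\to[0,1]$ which equals $1$ on $[0,\frac35]$ and vanishes on $[\frac7{10},\infty)$, and let
$$
D(w):=\sum_{n\geq1}\frac{\omega(n)}{n^{1/2+w/\Lg}}\,U\Big(\frac{\log n}\Lg\Big).
$$
We compare $D$ with $L_\omega$ by the reflection method~\cite{Ram}.

\begin{proposition}\label{afe}
For $0\leq\sigma\leq\Lg/8$, $|w|\leq T^{1/100}$ and $j\geq2$ we have
$$
L_\omega(w/\Lg)-D(w)\ll_jT^{-1}+e^{-\sigma/2}\int_\R\frac{|D(1+i\Im w+iu)|}{(1+|u|)^j}\,du.
$$
\end{proposition}

\begin{proof}
Let $\check U(z):=-\int_0^\infty U'(\xi)e^{\xi z}\,d\xi$. This function is entire and decays rapidly on vertical lines. Moreover $\check U(0)=1$, and $\check U(z)\ll_je^{3\Re z/5}(1+|z|)^{-j}$ for $\Re z\leq0$. We have
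$$
D(w)=\frac1{2\pi i}\int_{(\Lg)}L_\omega\Big(\frac{w+z}\Lg\Big)\check U(z)\,\frac{dz}z.
$$
Move the line to $\Re(w+z)=-10\Lg$. The pole at $z=0$ gives $L_\omega(w/\Lg)$. The pole of $L_\omega$, if there is one, has $|z|\gg T$ and contributes $O(T^{-1})$.

On the new line we apply~\eqref{fe} and replace $L_\omega(-(\bar w+\bar z)/\Lg)$ by $D(-\bar w-\bar z)$. The two differ by $O(T^{-5.7})$, and $Y_\omega\ll T^{0.1}(1+|z|)^{10}$ there. So the replacement costs $O(T^{10-6-5.7+0.1})$. Finally we move the remaining integral to $\Re(w+z)=-1$, crossing no pole. There $Y_\omega\ll1+|\Im z|$, and the result follows from the bound for $\check U$.
\end{proof}

\subsection{The resonator}
In the rest of this section $0\leq\sigma\leq w^*$. Let $\delta:=c_1/\kappa^2$, where $c_1>0$ is a small absolute constant. Let $\eta\in(0,\delta)$ be sufficiently small in terms of $K,k,w^*$, and let $T\to\infty$. Implied constants may depend on $K,k,w^*$ unless indicated otherwise. We write $x\lesssim y$ if $x\leq C'y$, where $C'$ depends only on $K$ and \emph{can be taken to be absolute once $\sigma$ exceeds a bound depending only on $K$}.

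For a series $A=\sum_na_n\omega(n)$ let $\|A\|^2:=\sum_n|a_n|^2$. This is the mean of $|A|^2$ when the $\omega(p)$ are independent and uniformly distributed on the unit circle, so $\|\cdot\|$ respects pointwise inequalities. Let $A^{[u]}$ be the series with coefficients $a_nn^{-iu/\Lg}$. Consider the Euler products
$$
\mathcal R_1:=\prod_{p\leq T^\eta}\Big(1+\frac{\omega(p)}{\sqrt p}\Big),\qquad
\mathcal R_2:=\prod_{T^\eta<p\leq T^\delta}\Big(1+\frac{\omega(p)}{\sqrt p}\Big)^\kappa
$$
and $\mathcal D(w):=\prod_{p\leq T}(1-\omega(p)p^{-1/2-w/\Lg})^{-1}$.

Fix a smooth even function $\psi:\R\to[0,1]$, supported in $[-1,1]$, with $\psi(0)=1$ and with non-negative Fourier transform. Let $R_1$ and $R_2$ be obtained from $\mathcal R_1$ and $\mathcal R_2$ by multiplying the $n$-th coefficient by $\psi(10k\log n/\Lg)$ and by $\psi(10\log n/\Lg)$ respectively. Our resonator is
$$
R:=R_1^{k-1}R_2,
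$$
a Dirichlet polynomial of length at most $T^{1/5}$. The first factor produces the height of the peak and the second its shape. By Fourier inversion,
$$
D(w)=\int\mathcal D(w+iu)\,d\nu_0(u),\qquad R_j=\int\mathcal R_j^{[u]}\,d\nu_j(u)\quad(j=1,2).
$$
The measures $\nu_j$ have Schwartz densities, $\nu_1$ and $\nu_2$ are probability measures, $\nu_0$ and $\nu_2$ are fixed, and $\nu_1$ depends only on $k$.

Let $\lambda_p$ be $k-1$ for $p\leq T^\eta$, $\kappa$ for $T^\eta<p\leq T^\delta$, and $0$ otherwise. Put
$$
e_p(w):=\sum_{j\geq0}\frac1{p^j}\bigg|\sum_{r=0}^j\binom{\lambda_p}rp^{-(j-r)w/\Lg}\bigg|^2,\qquad Z:=\prod_{p\leq T}e_p(0)\gg\Lg^{k^2}.
$$
Finally, with $\gamma$ denoting Euler's constant, let
$$
\varrho(w):=b\,(1+\sigma)^{-1/2}|1+w|^{-\kappa},\qquad b:=(2e^\gamma)^{-1/2}(\delta e^\gamma)^{-\kappa}.
$$

\begin{proposition}\label{twisted}
For $0\leq\sigma\leq w^*$ we have
\begin{equation}\label{up}
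\|D(w)R\|\lesssim Z^{1/2}\varrho(w)\,|1+w/\Lg|^{3\kappa}.
\end{equation}
If $w_*$ is large enough in terms of $K$, then also
\begin{equation}\label{low}
\|D(w_0)R\|\geq\tfrac12Z^{1/2}\varrho(w_0).
\end{equation}
\end{proposition}

\begin{proof}
By Jensen's inequality $|R_1|^{k-1}\leq\int|\mathcal R_1^{[u]}|^{k-1}d\nu_1(u)$. Minkowski's inequality then gives
\begin{equation}\label{mink}
\|D(w)R\|\leq Z^{1/2}\iiint Q(w_1,w_2)\,d|\nu_0|(u_0)\,d\nu_1(u_1)\,d\nu_2(u_2),
\end{equation}
where $w_j:=w+i(u_0-u_j)$ for $j=1,2$ and
$$
Q(w_1,w_2)^2:=\frac1Z\prod_{p\leq T^\eta}e_p(w_1)\prod_{T^\eta<p\leq T}e_p(w_2).
$$
As a function of $z=p^{-w/\Lg}$ in the closed unit disc, $\log e_p-|\lambda_p+z|^2/p$ is Lipschitz with constant $O(p^{-2})$. Writing $E_\theta(w):=\sum_{p\leq T^\theta}(1-p^{-w/\Lg})/p$, we deduce
\begin{equation}\label{logQ}
\begin{split}
\log Q(w_1,w_2)&=-\tfrac12E_1(2\sigma)-\kappa\,\Re\big(E_\delta(w_2)-E_\eta(w_2)\big)-(k-1)\Re E_\eta(w_1)\\
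&\quad+O\big(\min(1,(|w_1|+|w_2|)/\Lg)\big).
\end{split}
\end{equation}
Each of the three main terms is non-positive, so $Q\ll1$. This proves~\eqref{up} for $|w|>\Lg^2$, since there $\varrho(w)|1+w/\Lg|^{3\kappa}\gg\Lg^\kappa$. For $|w|\leq\Lg^2$ it shows that restricting the integral in~\eqref{mink} to $|u_0|,|u_1|,|u_2|\leq\Lg^{1/3}$ changes it by $o(\varrho(w))$.

If $\Lg^{1/2}<|w|\leq\Lg^2$, then by the classical bounds for $\zeta$ to the right of the $1$-line,
$$
\Re E_\eta(w_1)=\log\Lg-\log\Big|\zeta\Big(1+\frac{1+i\Im w_1}\Lg\Big)\Big|+O(1)\geq\tfrac13\log\Lg.
$$
Thus $Q\ll\Lg^{-(k-1)/3}=o(\varrho(w))$, because $k\geq7\kappa$.

Now let $|w|\leq\Lg^{1/2}$. By the prime number theorem and partial summation,
$$
E_\theta(z)=\Ein(\theta z)+O(|z|/\Lg),\qquad\Ein(z):=\int_0^1(1-e^{-z\xi})\,\frac{d\xi}\xi,
$$
for $\Re z\geq0$. In this half-plane $\Re\Ein(z)\geq0$, and $\Ein(z)=\log z+\gamma+O(1/|z|)$ for $|z|\geq1$. Also, since $|e^{-z\xi}-e^{-z'\xi}|\leq\min(2,|z-z'|\xi)$, we have
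$$
|\Ein(z)-\Ein(z')|\leq3\log(1+|z-z'|).
$$
As $k-1\geq\kappa$, it follows from~\eqref{logQ} that
\begin{align*}
Q(w_1,w_2)&\leq2\exp\big(-\tfrac12\Ein(2\sigma)-\kappa\,\Re\Ein(\delta w_2)\big)(1+\eta|u_1-u_2|)^{3\kappa}\\
&\lesssim\varrho(w)\Big(1+\frac{|u_0-u_2|}{1+\sigma}\Big)^\kappa(1+\eta|u_1-u_2|)^{3\kappa}.
\end{align*}
By dominated convergence, first as $\eta\to0$ and then as $\sigma\to\infty$, the integral in~\eqref{mink} of the last two factors is $\lesssim1$. This proves~\eqref{up}.

For~\eqref{low}, let $a(n)\geq0$ be the coefficients of $\mathcal D(w_0)\mathcal R_1^{k-1}\mathcal R_2$. If $w_*$ is large and $kw^*\eta$ is small, then~\eqref{logQ} gives
$$
\sum_na(n)^2=Z\,Q(w_0,w_0)^2\geq\tfrac12Z\varrho(w_0)^2.
$$
Let $n_1$ be the $T^\eta$-smooth part of $n$ and let $\xi(n):=(k\log n_1+\log n)/\Lg$. The functions $U$ and $\psi$ are Lipschitz, take values in $[0,1]$ and equal $1$ at the origin. Hence the $n$-th coefficient of $D(w_0)R$ is non-negative and at least $a(n)(1-C'\xi(n))$, with $C'$ absolute. Therefore
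$$
\|D(w_0)R\|^2\geq\sum_na(n)^2\big(1-2C'\xi(n)\big).
$$
Under the probability measure proportional to $a(n)^2$, the exponent of $p$ in $n$ has mean at most $(\lambda_p+p^{-w_0/\Lg})^2/p+O(p^{-2})$. So the mean of $\xi(n)$ is at most an absolute constant times $k^3\eta+\kappa^2\delta+1/w_0+o(1)$. For suitable $c_1$, $w_*$ and $\eta$ this mean is less than $1/(4C')$, and~\eqref{low} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{res}}
The polynomial $D(w)R$ has length at most $T^{9/10}$, so~\eqref{mv} applies to it. Also $\|R\|^2\leq Z$. By Proposition~\ref{afe}, Minkowski's inequality and~\eqref{up} on the line $\sigma=1$, for $|w|\leq T^{1/100}$ we have
\begin{equation}\label{diff}
\Big(\E\big|\big(L_\omega(w/\Lg)-D(w)\big)R\big|^2\Big)^{1/2}\ll e^{-\sigma/3}Z^{1/2}\varrho(w)\,|1+w/\Lg|^{3\kappa},
\end{equation}
with a constant depending only on $K$. For $|w|>T^{1/100}$, the bound~\eqref{triv} and the choice of $N$ give $\Lambda(w)=o(\varrho(w))$. Together with Proposition~\ref{twisted}, these estimates show that for $w_*$ large
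\begin{equation}\label{second}
\E|\Lambda(w)R|^2\lesssim Z\varrho(w)^2,\qquad\E|WR|^2\geq\mathcal N:=\tfrac18Z\varrho(w_0)^2.
\end{equation}

Let $I(\sigma):=\int_{\Re w=\sigma}|\Lambda(w)|^2|1+w|^{2K}\,|dw|$. Assuming as we may that $w_*\geq K$, we obtain from~\eqref{second}
$$
\E\big(I(\sigma)|R|^2\big)\lesssim\frac{Zb^2}{(1+\sigma)^2}\lesssim\frac{w_0^{2K+3}}{(1+\sigma)^2}\,\mathcal N.
$$
We use this for $\sigma=0$ and for $\sigma=w_0/4$. If $w_*$ is large in terms of $K$, there is an absolute constant $C_0$ such that
$$
\E\big(I(0)|R|^2\big)\leq\tfrac14w_0^{2K+4}\mathcal N,\qquad\E\big(I(w_0/4)|R|^2\big)\leq\tfrac14C_0w_0^{2K+1}\mathcal N.
$$
Let $\mathcal G$ be the set of $\omega$ for which
\begin{equation}\label{good}
I(0)<w_0^{2K+4}|W|^2\quad\text{and}\quad I(w_0/4)<C_0w_0^{2K+1}|W|^2.
\end{equation}
The complement of $\mathcal G$ contributes at most $\mathcal N/2$ to $\E|WR|^2$. By H\"older's inequality,
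$$
\Lg^{k^2}\ll\tfrac12\mathcal N\leq\E\big(\mathbf 1_{\mathcal G}|WR|^2\big)\leq\Big(\E\,\mathbf 1_{\mathcal G}|W|^{2k}\Big)^{1/k}\Big(\E|R|^{2k/(k-1)}\Big)^{1-1/k}.
$$
Now $|R|^{2k/(k-1)}\leq|R_1^k|^2+|R_1^kR_2^2|^2$. These two polynomials have length at most $T^{3/10}$, and their coefficients are dominated by those of $\mathcal R_1^k\mathcal R_2^2$. By~\eqref{mv} the last average is thus $\ll\|\mathcal R_1^k\mathcal R_2^2\|^2\ll\Lg^{k^2}$. We conclude that $\E\,\mathbf 1_{\mathcal G}|W|^{2k}\gg\Lg^{k^2}$.

It remains to check that every $\omega\in\mathcal G$ is peaked. Let $B(w):=(w-\Lg s_0)/(w+\Lg\bar s_0)$ in the first family and $B:=1$ in the second. Then $|B(w)|\leq1$ for $\Re w\geq0$ and $|B(w)|\geq\frac12$ for $0\leq\Re w\leq\Lg/8$. The function $B(w)\Lambda(w)(1+w)^K$ is holomorphic for $\Re w\geq0$, and it is $O_T(|w|^{-2})$ by~\eqref{triv}. Cauchy's formula on the line $\Re w=\sigma'$ and the Cauchy--Schwarz inequality give
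$$
|\Lambda(w)|^2|1+w|^{2K}\leq\frac{I(\sigma')}{\Re w-\sigma'},\qquad0\leq\sigma'<\Re w\leq\Lg/8.
$$
By~\eqref{good}, the choice $\sigma'=0$ gives~\eqref{pk2} and the choice $\sigma'=w_0/4$ gives~\eqref{pk1} with $C_1=2\sqrt{C_0}$.

\section{Integrals of high powers}\label{powers}
The next two propositions involve no arithmetic. The first is an application of the saddle point method and will be used when $\alpha/k$ is close to $0$ or $1$.

\begin{proposition}\label{saddle}
For every $C_1\geq1$ there is an integer $K\geq2$ such that the following holds for all $k$ large in terms of $C_1$. If $F$ is holomorphic for $\frac12\leq\Re z\leq2$, with $F(1)=1$ and $|F(z)|\leq C_1|z|^{-K}$, then
$$
\bigg|\int_{(1)}F(z)^ke^{Kkz}\,dz\bigg|\geq1.
$$
\end{proposition}

\begin{proof}
Implied constants depend only on $C_1$ unless indicated. The function $g(z):=z^KF(z)$ is bounded by $C_1$ and $g(1)=1$. So there is $r=r(C_1)\in(0,\frac1{20}]$ such that $|g(z)-1|\leq\frac12$ for $|z-1|\leq4r$. In this disc $F(z)e^{K(z-1)}=e^{\varphi(z)}$, where
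$$
\varphi(z):=K(z-1-\log z)+\log g(z).
$$
For $|z-1|\leq3r$ we have $\varphi'(z)=K(1-1/z)+O(1)$ and $\varphi''(z)=K/z^2+O(1)$. Let $K$ be large. By Rouch\'e's theorem $\varphi'$ has a zero $z_*=1+O(1/K)$. Moreover $|e^{\varphi(z_*)}|\geq\frac12$, and $\Re\varphi''(z)\geq K/2$ for $|z-1|\leq2r$.

Move the line of integration to $z=z_*+iy$. For $|y|\geq r$ we have $|z|^2\geq1+y^2/2$, so $F(z)e^{K(z-1)}\ll(1+y^2/2)^{-K/2}$. We fix $K$ so large that this implies $|F(z)e^{K(z-1)}|\leq\frac14(1+y^2)^{-1}$. For $|y|\leq r$ the difference $\varphi(z)-\varphi(z_*)$ equals $-\frac12\varphi''(z_*)y^2+O_K(|y|^3)$ and has real part at most $-Ky^2/4$. Therefore
$$
\int_\R F(z)^ke^{Kk(z-1)}\,dy=e^{k\varphi(z_*)}\bigg(\sqrt{\frac{2\pi}{k\varphi''(z_*)}}+O_K\Big(\frac1k\Big)\bigg)+O(4^{-k}).
$$
For large $k$ this has modulus at least $3^{-k}\geq e^{-Kk}$.
\end{proof}

For the remaining values of $\alpha$ we have no control on the saddle points, and their contributions might cancel. The following proposition shows that they cannot cancel to high order.

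\begin{proposition}\label{wronskian}
For every $w_0\geq2$ there is a constant $C_2$ such that the following holds for all $k$ large in terms of $w_0$. Let $F$ be holomorphic in a neighbourhood of the disc $|w|\leq k$ and of the line $\Re w=1$. Suppose that $|F(w)|\leq e^{|w|}$ in the disc, that $|F(w)|\leq|w|^{-2}$ on the line, and that $|F(\pm w_0)|\geq3$. Then, for some integer $0\leq j\leq C_2k/\log k$,
$$
\bigg|\int_{(1)}F(w)^kw^j\,dw\bigg|\geq e^{-C_2k}.
$$
\end{proposition}

\begin{proof}
Implied constants depend only on $w_0$. We first find a segment on which $F$ is bounded from below. By Cauchy's estimate there is $1\ll r\leq1$ such that $|F(\pm w_0+iy)|\geq2$ for $0\leq y\leq r$. By Jensen's formula $F$ has $O(1)$ zeros $\rho$ with $|\rho|\leq3w_0$. The quotient $F(w)/\prod_\rho(w-\rho)$ is $O(1)$ for $|w|\leq4w_0$ by the maximum principle, has modulus $\gg1$ at $w_0$, and has no zeros in $|w|\leq3w_0$. By Harnack's inequality it has modulus $\gg1$ for $|w|\leq2w_0$. Choose $y\in[0,r]$ at distance $\gg1$ from every $\Im\rho$, and let $\Sigma$ be the segment from $u_-:=-w_0+iy$ to $u_+:=w_0+iy$. Then $|F|\gg1$ on $\Sigma$.

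Let $\Gamma$ be the part of the line $\Re w=1$ with $|w|\leq\sqrt k$, oriented upwards. Define
$$
\ell(g):=\frac1{2\pi i}\int_\Gamma F(w)^kg(w)\,dw,\qquad A(u):=\frac1{2\pi i}\int_\Gamma\frac{F(w)^k}{w-u}\,dw\quad(u\notin\Gamma).
$$
The function $A$ continues analytically across the interior of $\Gamma$ from either side, and its value from the left exceeds its value from the right by $F^k$. Since $\Sigma$ crosses $\Gamma$ once,
$$
\int_\Sigma\Big(\frac A{F^k}\Big)'(u)\,du=1+\frac{A(u_+)}{F(u_+)^k}-\frac{A(u_-)}{F(u_-)^k}.
$$
We have $|A(u_\pm)|\leq\frac12$, so the right hand side has modulus at least $\frac12$. Hence there is $u\in\Sigma\setminus\Gamma$ at which the Wronskian satisfies
\begin{equation}\label{wr}
|F(u)A'(u)-kF'(u)A(u)|\geq e^{-C_3k},\qquad C_3=C_3(w_0).
\end{equation}

For this $u$ consider
$$
g(w):=\frac{F(u)-F(w)}{(w-u)^2}+\frac{(k+1)F'(w)-kF'(u)}{w-u}.
$$
The two terms have simple poles at $w=u$ with opposite residues, so $g$ is holomorphic for $|w|\leq k$. Moreover,
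$$
F(w)^kg(w)=F(w)^k\Big(\frac{F(u)}{(w-u)^2}-\frac{kF'(u)}{w-u}\Big)+\frac d{dw}\,\frac{F(w)^{k+1}}{w-u}.
$$
We integrate over $\Gamma$. Since $|F|\leq1/k$ at its endpoints,
$$
\ell(g)=F(u)A'(u)-kF'(u)A(u)+O(k^{-k}),
$$
and so $|\ell(g)|\geq\frac12e^{-C_3k}$ by~\eqref{wr}.

Finally, write $g(w)=\sum_jg_jw^j$. On the circle $|w|=k-1$ we have $|g|\leq e^{2k}$, whence $|g_j|\leq e^{2k}(k-1)^{-j}$. Trivially $|\ell(w^j)|\leq k^{j/2}$. With $m_1:=3(C_3+3)k/\log k$ it follows that
$$
\sum_{j>m_1}|g_j\,\ell(w^j)|\leq e^{2k}\sum_{j>m_1}k^{-j/3}\leq2e^{-(C_3+1)k}.
$$
As $\sum_j|g_j|\leq2e^{2k}$, some $j\leq m_1$ satisfies $|\ell(w^j)|\geq\frac18e^{-(C_3+2)k}$. Extending $\Gamma$ to the whole line changes $\ell(w^j)$ by $O(k^{-k/2})$, which is negligible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Take $C_1$ from Proposition~\ref{res}, then $K$ from Proposition~\ref{saddle}, and then $w_*=w_*(K)$, which we may assume to be at least $10K$. Put $c:=K/w_*$. All these constants are absolute. Implied constants may now depend on $k$ and $\eps$.

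Let $\Phi(s)$ be either $\tilde V(s)$ or $\tilde V(-s)\overline{Y_\omega(-\bar s)}{}^{\,k}$. In both cases $\Phi$ is holomorphic and rapidly decaying for $|\Re s|\leq\frac14$, and $|\Phi(i\tau)|\gg1$ for $0\leq\tau\leq1$, uniformly in $\omega$. For $0\leq\alpha\leq k$ let
$$
S^*_\omega(\alpha):=\frac1{2\pi i}\int_{(0)}L_\omega(s)^k\Phi(s)T^{\alpha s}\,ds.
$$
With the first choice of $\Phi$, Mellin inversion gives $S^*_\omega(\alpha)=S_\omega(T^\alpha)+O(T^{-1})$, the error coming from the pole $s_0$. Conjugating this formula and using~\eqref{fe}, we see that with the second choice $S^*_\omega(\alpha)=\overline{S_\omega(T^{k-\alpha})}+O(T^{-1})$.

Let $w_*\leq w_0\ll1$. Suppose that $\omega_\tau$ is peaked, and denote the corresponding $W$ and $f$ by $W_\tau$ and $f_\tau$. We move the line to $\Re s=1/\Lg$ and substitute $s=i\tau+w/\Lg$. This gives
\begin{equation}\label{SJ}
|S^*_\omega(\alpha)|=\frac{|W_\tau|^k}{\Lg}\,|J(\alpha)|,\qquad J(\alpha):=\frac1{2\pi i}\int_{(1)}f_\tau(w)^ke^{\alpha w}\,\Psi(w/\Lg)\,dw,
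\end{equation}
where $\Psi(s):=\Phi(i\tau+s)(1+s)^{Nk}$. The function $\Psi$ is bounded for $|\Re s|\leq\frac14$, so $\Psi(w/\Lg)=\Phi(i\tau)+O(|w|/\Lg)$. By~\eqref{pk2}, for $0\leq j\leq k$ we have
\begin{equation}\label{Jj}
J^{(j)}(\alpha)=\frac{\Phi(i\tau)}{2\pi i}\int_{(1)}f_\tau(w)^ke^{\alpha w}w^j\,dw+O(1/\Lg)\ll1.
\end{equation}

Next we show that each $\omega$ has essentially one peak. Suppose that $\omega_\tau$ and $\omega_{\tau'}$ are both peaked, with $\tau,\tau'\in[0,1]$ and $|W_{\tau'}|\geq|W_\tau|$. Then $|f_\tau(w_0+i\Lg(\tau'-\tau))|\geq2^{-N}$, and~\eqref{pk1} forces $\tau'-\tau\ll1/\Lg$. So the set of $\tau$ with $\omega_\tau$ peaked has measure $O(1/\Lg)$. Consequently, if $\Xi(\omega)\geq0$ satisfies $\Xi(\omega)\gg|W_\tau|^{2k}\Lg^{-2}$ whenever $\omega_\tau$ is peaked, then Proposition~\ref{res} gives
\begin{equation}\label{count}
\E\,\Xi\gg\frac1\Lg\int_0^1\E\big(|W_\tau|^{2k}\,\mathbf 1_{\omega_\tau\text{ peaked}}\big)\,d\tau\gg\Lg^{k^2-1}.
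\end{equation}

Assume first that $\eps\leq\alpha\leq ck$, and take $w_0:=Kk/\alpha$, which lies in $[w_*,Kk/\eps]$. In~\eqref{Jj} with $j=0$ we move the line to $\Re w=w_0$. By~\eqref{pk1}, Proposition~\ref{saddle} applies to $F(z)=f_\tau(w_0z)$ and gives $|J(\alpha)|\gg1$. By~\eqref{SJ} and~\eqref{count} we get $\E|S^*_\omega(\alpha)|^2\gg\Lg^{k^2-1}$. Using both choices of $\Phi$, this proves the proposition outside $[ck,k-ck]$.

For the remaining range let $\Phi=\tilde V$, and fix an absolute constant $w_0\geq w_*$ with $e^{cw_0}\geq6w_0^{K+3}$. From here on the implied constants depend only on $k$. Let $\alpha_0\in[ck,k-ck]$, suppose that $\omega_\tau$ is peaked, and put
$$
F(w):=w_0^{-K-3}f_\tau(w)\,e^{\alpha_0w/k}.
$$
We check the hypotheses of Proposition~\ref{wronskian}. The bound on the line $\Re w=1$ is immediate from~\eqref{pk2}. By~\eqref{fe}, for $|w|\leq k+1$ we have
$$
|f_\tau(-\bar w)|=(1+o(1))\,e^{\Re w}\,|f_\tau(w)|.
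$$
Since $f_\tau(w_0)=1$, it follows that $|F(\pm w_0)|\geq\frac12w_0^{-K-3}e^{cw_0}\geq3$. Together with~\eqref{pk2} it also follows that $|F(w)|\leq2w_0^{-1}e^{|w|}|\Re w|^{-1/2}$ for $|w|\leq k+1$. The mean of $|\Re w|^{-1/2}$ over any disc of radius $1$ is at most $8/\pi$, and $w_0\geq20$. So the mean value property gives $|F(w)|\leq e^{|w|}$ for $|w|\leq k$.

Let $m:=\lfloor C_2k/\log k\rfloor$, where $C_2=C_2(w_0)$ is absolute. For $k\geq k_0$ we have $m<k$, and Proposition~\ref{wronskian} and~\eqref{Jj} show that $|J^{(j)}(\alpha_0)|\gg1$ for some $j\leq m$.

Now let $h_0>0$ be small in terms of $k$, and let $\alpha_0<\alpha_1<\cdots<\alpha_m\leq\alpha_0+h_0$ be points of $[ck,k-ck]$ with gaps at least $h/2$. Since $J^{(j+1)}\ll1$, the divided difference of $J$ at $\alpha_0,\dots,\alpha_j$ satisfies
$$
\sum_{r=0}^j\frac{J(\alpha_r)}{\prod_{r'\leq j,\,r'\neq r}(\alpha_r-\alpha_{r'})}=\frac{J^{(j)}(\alpha_0)}{j!}+O(h_0).
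$$
The right hand side has modulus $\gg1$, so $\max_{r\leq m}|J(\alpha_r)|\gg h^m$. By~\eqref{SJ} we may apply~\eqref{count} with $\Xi(\omega)=h^{-2m}\sum_{r\leq m}|S^*_\omega(\alpha_r)|^2$. Since $h\geq\Lg^{-2}$, the difference between $S^*_\omega$ and $S_\omega$ is negligible, and we obtain
$$
\max_{r\leq m}\E|S_\omega(T^{\alpha_r})|^2\geq c_2h^{2m}\Lg^{k^2-1}
$$
for some $c_2=c_2(k)>0$.

Consider the set of $\alpha\in[ck,k-ck]$ with $\E|S_\omega(T^\alpha)|^2<c_2h^{2m}\Lg^{k^2-1}$. We have shown that in any interval of length $h_0$ it contains at most $m$ points with gaps at least $h/2$. Its part in such an interval is therefore covered by $m$ intervals of length $h$, and the whole set is covered by $O_k(1)$ such intervals. This proves the proposition with $C=2C_2$.
\end{proof}

\end{document}
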